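\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\pP}{\mathfrak{P}}
\newcommand{\pR}{\mathfrak{R}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Fbar}{\overline{\FF}_3}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Prescribing the ramification of cubic function fields in arbitrary genus}
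\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when a function field has a cubic extension with a given purely cubic closure $K'$ and a given set $T$ of fully ramified places, without any hypothesis on the genus. In genus zero it is known to suffice that $T$ splits in $K'$. We determine exactly when this remains true, and over finite fields we show that otherwise it fails for a proportion of order $d^{-1/3}\log d$ of the split sets of degree $d$. Finally, we prove that the existence problem over $\FF_q(x)$ is NP-complete for every fixed $q$ prime to $3$, whereas in characteristic $3$ there is no obstruction at all.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a function field $K$ over a perfect field $k$, together with a non-empty finite set $T$ of its places. We study the separable geometric cubic extensions $L/K$ whose fully ramified places are exactly those in $T$. For $K=\FF_q(x)$, cubic extensions of given discriminant have been constructed by class field theory \cite{Pohst}, by the method of Shanks \cite{JLSW}, and by Kummer theory \cite{WSH,Weir}. For the corresponding question over number fields, see \cite{CM,Mayer}.

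Outside characteristic $3$, every such $L$ has a \emph{purely cubic closure}, the smallest extension $K'$ of $K$ over which $L$ is generated by a cube root \cite{MW}. Karemaker, Marques and Sijsling \cite[Theorem 4.1]{KMS} prove that if $K'/K$ is quadratic and $K'$ has \emph{genus zero}, then an extension with closure $K'$ and full ramification locus $T$ exists if and only if every place of $T$ splits in $K'$. We call this the \emph{splitting criterion}. They point out in \cite[Remark 4.4]{KMS} that in higher genus their construction runs into a question of divisibility by $3$ in the Jacobian.

Theorem~\ref{thm:main} removes the hypothesis on the genus. Each split place $\pp$ has a class $v_\pp$ in a certain subspace $V$ of $\Pic(K')/3\Pic(K')$. The extension exists if and only if $T$ splits and $\sum_{\pp\in T}\pm v_\pp=0$ for some choice of signs. The theorem also gives the number of extensions, their twists and their equations, and Proposition~\ref{prop:char3} settles characteristic $3$. The Kummer theory in this step is not new. It is the method of Weir, Scheidler and Howe \cite{WSH}, who count these fields in any genus when $K=\FF_q(x)$ and $q\equiv1\pmod 6$, and of Cohen and Morra \cite[\S2]{CM} over number fields. Our main concern is whether the condition on signs can be dropped or simplified. To our knowledge the following three answers are new.

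Firstly, we find the exact range of the splitting criterion. For a given $K'$ it holds for all $T$ if and only if $V=0$, and for all $T$ containing a suitable finite set if and only if $V$ is finite (Theorem~\ref{thm:range}). For a given $k$ it holds in every genus if and only if no finite extension of $k$ has degree divisible by $3$ (Theorem~\ref{thm:fields}).

Secondly, over a finite field the splitting criterion holds in every genus for almost all $T$. If $K'/K$ is geometric and $V\ne0$, then the proportion of exceptions among the split sets of degree $d$ is asymptotic to a positive constant times $d^{-1/3}\log d$ (Theorem~\ref{thm:density}).

Thirdly, one would like a criterion in all genera that is as easy to check as splitting. Theorem~\ref{thm:np} shows that there is none unless $\mathrm{P}=\mathrm{NP}$: for every fixed $q$ prime to $3$, the existence problem over $\FF_q(x)$ is NP-complete under deterministic reductions. In characteristic at least $5$ it follows that recognizing the discriminants of cubic function fields is NP-hard (Corollary~\ref{cor:disc}). We do not prove a hardness result over infinite fields.

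Sections~\ref{sec:notions} and~\ref{sec:descent} contain the descent, and Section~\ref{sec:range} treats the splitting criterion. Section~\ref{sec:curves} constructs hyperelliptic curves for which $V$ is large. The idea of using supersingular curves with many automorphisms to obtain large ranks comes from \cite{TS,Ulmer}. In Section~\ref{sec:np} we encode graph colouring in the places of these curves. The view of colourings as nowhere-zero vectors is classical \cite{CR}; the difficulty is to produce places with the required relations, and no others, in deterministic polynomial time.

\section{Basic Notions}\label{sec:notions}

The field $k$ is perfect, and it is the full constant field of $K$. Except in Proposition~\ref{prop:char3}, its characteristic is not $3$. As in \cite{KMS}, a \emph{cubic extension} is separable and geometric. We fix a separable quadratic extension $K'/K$, with involution $\sigma$ and constant field $k'$. An extension $L/K$ of degree three has purely cubic closure $K'$ if $LK'/K'$ is generated by a cube root and $L/K$ is not.

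We write $\Pic(K')$ for the group of divisors of $K'$ modulo principal divisors. If $\sigma$ acts on an $\FF_3$-vector space $M$, then $M^-$ denotes the subspace on which it acts as $-1$. The functor $M\mapsto M^-$ is exact.

\begin{definition}
Put
\[
U=\Pic(K')[3]^-,\qquad V=\bigl(\Pic(K')/3\Pic(K')\bigr)^-.
\]
For each place $\pp$ of $K$ that splits in $K'$, choose a place $\pP$ above it, and let $v_\pp\in V$ be the class of $\pP-\sigma\pP$. The other choice changes $v_\pp$ by a sign.
\end{definition}

\begin{definition}
A finite set $T$ of places of $K$ is \emph{split} if all its places split in $K'$. It is \emph{realizable} if some cubic extension of $K$ with purely cubic closure $K'$ is fully ramified exactly at $T$. For a split set we let
\[
Z(T)=\#\Bigl\{\epsilon\in\{\pm1\}^T:\ \sum_{\pp\in T}\epsilon_\pp v_\pp=0\Bigr\}.
\]
\end{definition}

The next two lemmas are standard; compare \cite{MW} and \cite[\S4]{KMS}.

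\begin{lemma}\label{lem:quad}
Let $M'/M$ be a separable field extension of degree at most two. Two field extensions $L_1,L_2$ of $M$ of degree three are isomorphic if $L_1M'$ and $L_2M'$ are isomorphic over $M'$.
\end{lemma}

\begin{proof}
The minimal polynomial of a generator of $L_1$ has a root in an extension of $L_2$ of degree at most two. Being cubic, it has a root in $L_2$.
\end{proof}

\begin{lemma}\label{lem:kummer}
The rule $LK'=K'(\sqrt[3]{\beta})$ defines a bijection between the isomorphism classes of separable extensions $L/K$ of degree three with purely cubic closure $K'$, geometric or not, and the pairs $\{\beta,\beta^{-1}\}$ of non-trivial elements of $(K'^*/K'^{*3})^-$. The class $\beta$ has a representative $s$ with $s\,\sigma(s)=1$, and for any such $s$ the field $L$ is defined by
\begin{equation}\label{eq:cardano}
y^3-3y=s+s^{-1}.
\end{equation}
A place of $K$ is fully ramified in $L$ if and only if the valuations of $s$ above it are not divisible by $3$.
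\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo cubes. Two non-cubes $\beta,\beta'$ give isomorphic pure cubic extensions if and only if $\beta'\equiv\beta^{\pm1}$, as one sees by adjoining a third root of unity.

Let $LK'=K'(\sqrt[3]{\beta})$. Since $\sigma$ extends to $LK'$, we have $\sigma\beta\equiv\beta^{\pm1}$. If the sign were positive, then $\beta\equiv(\beta\,\sigma\beta)^{-1}\in K$, and $L/K$ would be purely cubic by Lemma~\ref{lem:quad}. So the map is well defined, and it is injective by the same lemma.

Conversely, let $\beta$ be a non-cube with $\sigma\beta\equiv\beta^{-1}$. Then $\sigma\beta/\beta$ is a representative of norm one. Given such a representative $s$, let $w^3=s$ and $y=w+w^{-1}$. Then $y$ satisfies \eqref{eq:cardano}. As $w$ has degree three over $K'$ and at most two over $K'(y)$, we get $K'(y)=K'(w)$. Hence $L=K(y)$ has degree three. It is not purely cubic, because the class of $\beta$ is not fixed by $\sigma$.

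Finally, a quadratic base change does not affect whether a ramification index is divisible by $3$, so the last statement can be read off from $w^3=s$.
\end{proof}

Given a list of vectors in an $\FF_3$-vector space, the \emph{weight} $\wt(\lambda)$ of a linear form $\lambda$ is the number of entries of the list on which $\lambda$ is non-zero. The following is the usual character argument for additive bases, as in \cite{ALM}.

\begin{lemma}\label{lem:cover}
Let $v_1,\dots,v_t$ lie in an $\FF_3$-vector space $M$ of finite dimension $r$. If every non-zero linear form on $M$ has weight at least $2r$, then every element of $M$ is of the form $\sum_i\pm v_i$.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$. By orthogonality, the proportion of choices of signs that give $v$ is
\[
3^{-r}\sum_{\lambda}\omega^{-\lambda(v)}(-1/2)^{\wt(\lambda)}\ \ge\ 3^{-r}\bigl(1-(3^r-1)4^{-r}\bigr)>0.\qedhere
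\]
\end{proof}

\section{Descent in Arbitrary Genus}\label{sec:descent}

For a split set $T$ and $\epsilon\in\{\pm1\}^T$, write $D_\epsilon=\sum_{\pp\in T}\epsilon_\pp(\pP-\sigma\pP)$.

\begin{theorem}\label{thm:main}
A non-empty finite set $T$ is realizable if and only if it is split and $Z(T)>0$. In this case the following hold.
\begin{enumerate}
\item Up to isomorphism over $\kbar$ there are $|U|\,Z(T)/2$ corresponding cubic extensions. The twists of each of them with closure $K'$ are parametrized by $(k'^*/k'^{*3})^-$.
\item These extensions are the ones defined by \eqref{eq:cardano} with $s=\sigma\beta/\beta$, where $\beta\in K'^*$ satisfies $\dv(\beta)\equiv D_\epsilon \pmod 3$ for some $\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=K'^*/k'^*K'^{*3}$. Taking divisors gives an exact sequence
\[
0\to\Pic(K')[3]\to B\to\Div(K')/3\to\Pic(K')/3\to0,
\]
and hence an exact sequence
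\begin{equation}\label{eq:exact}
0\to U\to B^-\to(\Div(K')/3)^-\to V\to0.
\end{equation}
The divisors $\pP-\sigma\pP$, for $\pp$ split, form a basis of the third term.

We claim that $B$ injects into $(K'\kbar)^*/(K'\kbar)^{*3}$. Suppose that $\beta=\gamma^3$ with $\gamma\in K'\kbar$. Then $\tau\mapsto\tau\gamma/\gamma$ is a cocycle of the absolute Galois group of $k'$ with values in $\kbar^*$. By Hilbert's Theorem 90 there is $c\in\kbar^*$ with $\gamma/c\in K'$, and therefore $\beta\in k'^*K'^{*3}$.

Together with Lemmas~\ref{lem:quad} and~\ref{lem:kummer}, the claim shows two things. The field attached to $\beta$ is geometric exactly when $\beta$ is non-trivial in $B^-$. Two such fields are isomorphic over $\kbar$ exactly when their classes in $B^-$ are equal or inverse.

By Lemma~\ref{lem:kummer}, the full ramification locus is $T$ if and only if $T$ is split and $\dv(\beta)\equiv D_\epsilon$ for some $\epsilon$. By \eqref{eq:exact} there are $|U|\,Z(T)$ such classes in $B^-$. They are non-trivial because $T\neq\emptyset$, so inversion permutes them freely. This gives the criterion and the count. The statement on twists follows because $(K'^*/K'^{*3})^-\to B^-$ is surjective with kernel $(k'^*/k'^{*3})^-$.

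For (2), if $\dv(\beta)\equiv D_\epsilon$, then $\sigma\beta/\beta$ has norm one and divisor congruent to $-2D_\epsilon\equiv D_\epsilon$. Conversely, every class in $(K'^*/K'^{*3})^-$ is represented by $\sigma\beta/\beta$ for any $\beta$ in that class.
\end{proof}

\begin{remark}
If $K'$ has genus zero, then the degree embeds $\Pic(K')$ in $\ZZ$. So $U=V=0$ and $Z(T)=2^{|T|}$, and we recover \cite[Theorem 4.1 and Corollary 4.2]{KMS}.
\end{remark}

In characteristic $3$ there is no purely cubic closure, and we prescribe the quadratic resolvent instead.

\begin{proposition}\label{prop:char3}
Let $k$ have characteristic $3$, let $\delta\in K^*$, and let $T$ be any non-empty finite set of places of $K$. Then infinitely many cubic extensions of $K$ have resolvent $K(\sqrt\delta)$ and are fully ramified exactly at $T$.
\end{proposition}

\begin{proof}
Define a divisor $\sum n_\pp\pp$ as follows. For $\pp\notin T$ let $n_\pp=\lfloor\mathrm{ord}_\pp(\delta)/2\rfloor$. For $\pp\in T$ take $n_\pp$ large, with $2n_\pp-\mathrm{ord}_\pp(\delta)$ prime to $3$. By Riemann--Roch there is $b\in K$ with $\mathrm{ord}_\pp(b)\ge-n_\pp$ everywhere and with equality on $T$.

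The poles of $b\sqrt\delta$ are exactly the places above $T$, and their orders are prime to $3$. So $w^3-w=b\sqrt\delta$ defines an extension of $K(\sqrt\delta)$ that is fully ramified at these places and unramified elsewhere. The element $y=w\sqrt\delta$ satisfies $y^3-\delta y=b\delta^2$. This equation over $K$ has discriminant $4\delta^3$, so it defines the required extension. Increasing the $n_\pp$ for $\pp\in T$ increases the conductor.
\end{proof}

\section{The Range of the Splitting Criterion}\label{sec:range}

\begin{theorem}\label{thm:range}
\begin{enumerate}
\item Every non-empty split set is realizable if and only if $V=0$.
\item There is a split set $T_0$ such that every non-empty split set containing $T_0$ is realizable if and only if $V$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
If a divisor $E$ represents $v\in V$, then so does $\sigma E-E$. By weak approximation we can move $E$ away from any finite set of places. Hence $V$ is spanned by the $v_\pp$ with $\pp$ outside any given finite set.

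If $V=0$, then $Z(T)=2^{|T|}$. Otherwise some $v_\pp$ is non-zero, and $\{\pp\}$ is not realizable. This proves (1).

If $V$ has finite dimension $r$, let $T_0$ be a union of $2r$ disjoint finite sets whose classes each span $V$. By Lemma~\ref{lem:cover} the signed sums over $T_0$ cover $V$, so $Z(T)>0$ for every split $T\supseteq T_0$. If $V$ is infinite, then for any $T_0$ some $v_\pp$ lies outside the span of the classes from $T_0$, and $T_0\cup\{\pp\}$ is not realizable.
\end{proof}

\begin{remark}
For finite $k$, condition (1) says that the quotient of class numbers $h(K')/h(K)$ is prime to $3$. Condition (2) always holds over finite fields, and over number fields by the Mordell--Weil theorem.
\end{remark}

\begin{theorem}\label{thm:fields}
The splitting criterion holds for all $K$ over $k$, all $K'$ and all non-empty $T$ if and only if $k$ has no finite extension of degree divisible by $3$.
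\end{theorem}

\begin{proof}
Suppose that $k$ has no such extension. Any element of $V$ is represented by a class $c$ of degree zero. This class becomes divisible by $3$ over some finite extension $\ell$ of $k'$. Taking norms gives $[\ell:k']\,c\in3\Pic(K')$, so $V=0$.

Conversely, suppose that $k$ has such an extension. Enlarge it to a finite Galois extension containing the third roots of unity, and let $\ell$ be the fixed field of a subgroup of order three. By Kummer theory there is a non-cube $a\in\ell^*$, and $a\ne\pm1$. Put $\theta=a/(1+a)$, and let $h$ be its minimal polynomial over $k$. Define $K'=k(t,z)$ by
\[
z^3=\frac{h(t)h(1-t)}{h(0)h(1)},
\]
and let $K$ be the fixed field of $\sigma:(t,z)\mapsto(1-t,z)$.

The elements $\theta$ and $1-\theta$ are distinct roots of the right-hand side, of multiplicity one or two. So $K'$ has constant field $k$, and the divisor of
\[
\beta=\frac{t-\theta}{t-1+\theta}\in K'\ell
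\]
is divisible by $3$. The place $\pP=(0,1)$ has conjugate $\sigma\pP=(1,1)$, and $\beta(\pP-\sigma\pP)=a^2$.

Suppose that $\pP-\sigma\pP=3E+\dv(f)$. We may take $E$ disjoint from $\dv(\beta)$. Weil reciprocity then gives $a^2=\beta(E)^3f(\dv\beta)\in\ell^{*3}$, which is false. Hence $V\ne0$, and Theorem~\ref{thm:range} applies.
\end{proof}

\begin{theorem}\label{thm:density}
Suppose that $k'=k=\FF_q$ and that $V\neq0$. Then there is a constant $c>0$ such that, among the split sets of total degree $d$, the proportion that are not realizable is asymptotic to $c\,d^{-1/3}\log d$ as $d\to\infty$.
\end{theorem}

\begin{proof}
The map $\Pic(K')\to V$ induced by $1-\sigma$ is surjective on the classes of degree zero. It therefore corresponds to a geometric unramified abelian extension of $K'$ with group $V$. Let $V'\subseteq V$ be a subspace, and put $\delta=1/(2[V:V'])$. All but $O(q^{n/2})$ places of $K'$ of degree $n$ lie above split places. By the Chebotarev theorem \cite[Chapter 9]{Rosen}, there are thus $\delta q^n/n+O(q^{n/2})$ split places of degree $n$ with $v_\pp\in V'$. It follows that
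\[
\prod_{v_\pp\in V'}(1+X^{\deg\pp})=\frac{e^{H_1(X)}}{(1-qX)^{\delta}},\qquad
\sum_{v_\pp\notin V'}X^{\deg\pp}=\Bigl(\frac12-\delta\Bigr)\log\frac1{1-qX}+H_2(X),
\]
where $H_1,H_2$ are real power series converging for $|X|<q^{-1/2}$.

By singularity analysis \cite[Chapter VI]{FS}, the coefficient of $X^d$ in $(1-qX)^{-\delta}(-\log(1-qX))^bH(X)$ is $(H(1/q)/\Gamma(\delta)+o(1))\,q^dd^{\delta-1}(\log d)^b$ for any such series $H$ and integer $b\geq0$. With $r=\dim V$, this gives the following counts of split sets of degree $d$, where $c_1,c_2>0$.
\begin{enumerate}
\item There are $\sim c_1q^dd^{-1/2}$ of them in all.
\item A given non-zero linear form has weight exactly one for $\sim c_2q^dd^{-5/6}\log d$ of them.
\item There are $O(q^dd^{-17/18}(\log d)^{4r})$ of them for which at most $4r$ of the $v_\pp$ lie outside some subspace of codimension two.
\end{enumerate}
The sets in (3) are negligible compared with those in (2), so we discard them. For a remaining set $T$, at most one pair $\pm\lambda$ has weight one. If there is such a pair, then clearly $Z(T)=0$. It remains to show that otherwise $Z(T)>0$.

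If all non-zero forms have weight at least $2r$, this is Lemma~\ref{lem:cover}. If not, let $\lambda\ne0$ have weight less than $2r$. As $\wt(\lambda)\ne1$, we can choose signs for the $v_\pp$ outside $\ker\lambda$ so that their sum lies in $\ker\lambda$. Since $T$ is not as in (3), each non-zero form on $\ker\lambda$ is non-zero on more than $2r$ of the other $v_\pp$. By Lemma~\ref{lem:cover} we can choose their signs so as to cancel this sum.
\end{proof}

\section{Hyperelliptic Curves of Large Three-Rank}\label{sec:curves}

From now on $k=\FF_q$ is a fixed finite field with $3\nmid q$, and $K=k(x)$. Implied constants may depend on $q$. We make no attempt to optimize exponents.

\begin{proposition}\label{prop:curves}
Given $n\ge2$, one can compute in time $n^{O(1)}$ pairwise coprime integers $N_0,N_1,N_2$ prime to $6q$, with product $N$, and a hyperelliptic curve $C$ over $k$ with function field $K'=k(x,z)$, such that $z$ is quadratic over $k(x^N)$, the place $x=\infty$ ramifies in $K'$, and the following hold.

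Let $g$ be the genus of $C$ and $J$ its Jacobian. Put $k_1=k(\mu_N)$, $m=[k_1:k]$ and $Q=q^m$, and let $\zeta\in\mu_N$ act on $C$ over $k_1$ by $(x,z)\mapsto(\zeta x,z)$.
\begin{enumerate}
\item We have $2^{50}\le Q\le n^{O(1)}$ and $g\le Q$, and $N_j\ge nm$ for each $j$. The integer $m$ has no prime factors other than $2$ and $5$.
\item The order of $q$ modulo each prime factor of $N_2$ is $m$.
\item We have $3\mid Q-1$, and $c\in J(k_1)$ lies in $3J(k_1)$ if and only if $\frac{Q-1}{3}\,c=0$.
\item Let $W=J(k_1)/3J(k_1)$. Each non-trivial character $\mu_N\to\Fbar^*$ occurs in $W\otimes\Fbar$ with multiplicity at least $\rho$, where $3^\rho\ge2N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b=q^{2^a}$ if $q$ is odd and $b=2^{5^a}$ if $q$ is even, where $a\ge1$ is minimal with $b\ge\max(n^2,2^{50})$. Thus $b=n^{O(1)}$. Write $\Lambda$ for the $3$-adic Tate module of $J$, and $\pi$ for the Frobenius endomorphism over $k_1$. Then $W\cong\Lambda/(3,\pi-1)\Lambda$ as $\mu_N$-modules. Since $N$ will be prime to $3$, multiplicities of characters are preserved by reduction modulo $3$. In both cases below we show that $\pi^2=Q$.

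\medskip
\textbf{Case 1: $q$ is odd.} Let $N_j=(b^{2^j}+1)/2$. These integers are odd, and $q$ has order $2^{a+j+1}$ modulo every prime factor of $N_j$. So they are pairwise coprime and prime to $6q$, and (2) holds with $m=2^{a+3}$ and $Q=b^8$. Note that $Q-1=8(b-1)N$. We take
\[
C:\ y^2=x^Q-x,\qquad z=yx^{(N-1)/2},\qquad z^2=x^N(x^{Q-1}-1),
\]
which has genus $(Q-1)/2$.

For $x\in\FF_{Q^2}\setminus\FF_Q$, the element $e=x^Q-x$ satisfies $e^{Q-1}=-1$. It is a non-square in $\FF_{Q^2}$, because $(Q+1)/2$ is odd. Hence $\#C(\FF_{Q^2})=Q+1=Q^2+1-2gQ$. This is the lower Weil bound, so $\pi^2=Q$ by the semisimplicity of Frobenius.

Since $\sqrt Q=b^4\equiv1\pmod3$, we find $W\cong\Lambda^+/3\Lambda^+$, where $\Lambda^+$ is the direct summand of $\Lambda$ on which $\pi=\sqrt Q$. The trace of $\zeta$ on $\Lambda^+$ is $\frac12(\tr\zeta+\tr(\zeta\pi)/\sqrt Q)$, where $\tr$ is the trace on $\Lambda$. We compute it by the Lefschetz formula.

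An element $\zeta\ne1$ has two fixed points, at $x=0$ and $x=\infty$, so $\tr\zeta=0$. For any $\zeta$, the other fixed points of $\zeta\pi$ are the solutions of
\[
x^{Q-1}=\zeta^{-1},\qquad z^2=x^N(\zeta^{-1}-1),\qquad z\in\FF_Q.
\]
For $\zeta=1$ there are $Q-1$ of these. For $\zeta\ne1$, the element $x$ runs through a coset of $\FF_Q^*$, and $x^N\in\FF_Q^*$ is a square exactly half of the time because $N$ is odd. So again there are $Q-1$ solutions, and $\tr(\zeta\pi)=0$ for all $\zeta$. Therefore $\Lambda^+$ has the character of $(Q-1)/(2N)=4(b-1)$ copies of the regular representation.

\medskip
\textbf{Case 2: $q$ is even.} Let $N_j=(t_j^5+1)/(t_j+1)$ with $t_j=b^{5^j}$, and put $R=b^{125}$. Then $R+1=(b+1)N$. The greatest common divisor of $N_j$ and $t_j+1$ divides $5$, and it is $1$ because $t_j\equiv2\pmod5$. So modulo every prime factor of $N_j$, the order of $-2$ is $5^{a+j+1}$ and the order of $2$ is twice this. Hence the $N_j$ are pairwise coprime and prime to $6$, we have $k_1=k\FF_{R^2}$, the degree $m$ divides $2\cdot5^{a+3}$, and (2) holds. We take
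\[
C:\ z^2+z=x^{R+1},
\]
which has genus $R/2$.

For $x\in\FF_{R^2}$, the element $x^{R+1}$ lies in $\FF_R$ and so has trace zero from $\FF_{R^2}$ to $\FF_2$. Hence $\#C(\FF_{R^2})=2R^2+1=R^2+1+2gR$. This is the upper Weil bound, so the Frobenius over $\FF_{R^2}$ is $-R$. Thus $\pi$ is a power of $-R$ with $\pi^2=Q$. As $-R\equiv1\pmod 3$, we get $W\cong\Lambda/3\Lambda$.

An element $\zeta\ne1$ has three fixed points, so $\tr\zeta=-1$. Therefore $\Lambda\oplus\ZZ_3$ has the character of $(R+1)/N=b+1$ copies of the regular representation.

\medskip
In both cases (4) holds with $\rho=b$, since $N\le b^{125}$ and $b\ge2^{50}$. We also have $Q=b^{O(1)}$, $m\le250\log_2b$ and $N_j\ge b/2\ge m\sqrt b$, which gives (1).

Finally, $Q\equiv1\pmod3$. If $k_2$ is the quadratic extension of $k_1$, then $\pi^2=Q$ gives $J(k_2)=J[Q-1]\cong(\ZZ/(Q-1)\ZZ)^{2g}$. So $3J(k_2)$ is the kernel of $(Q-1)/3$. Taking traces shows that $J(k_1)\cap3J(k_2)=3J(k_1)$, which proves (3).
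\end{proof}

\section{The Decision Problem}\label{sec:np}

An instance of our problem consists of a separable quadratic extension $K'$ of $K=k(x)$, given by a monic quadratic polynomial over $k[x]$, and a non-empty finite set $T$ of places of $K$. Finite places are given by monic irreducible polynomials, and all polynomials are written as lists of coefficients.

\begin{theorem}\label{thm:np}
For every fixed prime power $q$ prime to $3$, deciding whether $T$ is realizable is NP-complete under deterministic polynomial-time many-one reductions. This remains so if $T$ is required to be split.
\end{theorem}

We will reduce from the NP-complete problem of deciding whether a graph is $3$-colourable \cite{GJS}. Let $n\geq 2$ be the number of vertices, and take the curve $C$ of Proposition~\ref{prop:curves}, with the notation used there. Note that $N<Q$. Polynomials over $k$ and $\FF_3$ can be factored in deterministic polynomial time \cite{Berlekamp}, and the same holds for arithmetic in $J$ \cite{Cantor,Koblitz}.

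We also use Weil's bound \cite[Chapter 9]{Rosen}. Let $X$ be a curve of genus $g_X$ over $\FF_\nu$, and let $\chi$ be a non-trivial character, of conductor $\mathfrak f$, of the group of a geometrically connected abelian cover of $X$. Then
\begin{equation}\label{eq:weil}
\Bigl|\sum_{P\in X(\FF_\nu),\ P\notin\mathfrak f}\chi(\mathrm{Frob}_P)\Bigr|\le(2g_X-2+\deg\mathfrak f)\sqrt\nu .
\end{equation}
By class field theory this applies, with $\mathfrak f=0$, to any non-trivial character of the group of rational points of the Jacobian, evaluated at $P$ minus a rational base point.

Write $[D]$ for the class of $D-(\deg D)\infty$. As $\sigma$ acts on $J$ by $-1$, we have $V=J(k)/3J(k)$ and $v_\pp=-[\pP]$. Let $F$ be the $q$-power Frobenius. It acts on $W$, with $F\zeta=\zeta^qF$ for $\zeta\in\mu_N$. Since $3\nmid m$, the natural map identifies $V$ with the subspace of $W$ fixed by $F$. For $j=0,1,2$, let $V_j$ be the subspace of $V$ fixed by $\mu_{N_j}$.

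Our first step provides places that can absorb any element of $V_j$.

\begin{lemma}\label{lem:absorb}
For each $j$ one can compute in time $n^{O(1)}$ a split set $A_j$ of places of degree $7mN_j$ such that the sums $\sum_{\pp\in A_j}\pm v_\pp$ take exactly the values in $V_j$.
\end{lemma}

\begin{proof}
Let $x_j=x^{N_j}$, and let $\varphi:C\to C_j$ be the map to the curve with function field $k(x_j,z)$. Over $k_1$ this is the quotient by $\mu_{N_j}$. Let $J_j$ be the Jacobian of $C_j$. The pull-back $\varphi^*$ maps $J_j(k)$ into $V_j$. It maps onto $V_j$, because $\varphi^*\varphi_*$ acts on $V_j$ as multiplication by $N_j$.

Consider the monic $h\in k[X]$ of degree $7m$ such that $h(x^{N_j})$ is irreducible and the place of $k(x_j)$ defined by $h(x_j)$ splits in $C_j$. Let $A_j$ consist of the places of $K$ defined by the polynomials $h(x^{N_j})$. It can be found by testing $Q^7$ polynomials. If $h(x_j)$ splits as $\pR+\sigma\pR$, then the corresponding $\pp\in A_j$ splits as $\varphi^*\pR+\varphi^*\sigma\pR$. Hence $v_\pp=\pm\varphi^*[\pR]\in V_j$.

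As $\dim V_j\le2g$, by Lemma~\ref{lem:cover} it suffices to show that each non-zero linear form $\lambda$ on $V_j$ has weight at least $4g$. Put $\nu=Q^7$. Since $7m$ is prime to $3$, the map
\[
\lambda\circ\varphi^*\circ\Tr:\ J_j(\FF_\nu)\to\FF_3
\]
is onto, where $\Tr$ is the trace to $J_j(k)$. It defines a geometrically connected unramified cyclic cubic cover of $C_j$ over $\FF_\nu$. Its compositum with the Kummer cover $\varphi$ is geometrically connected and abelian of degree $3N_j$, and it is tamely ramified above at most three points.

Fix a generator $\gamma$ of $\FF_\nu^*$. By \eqref{eq:weil} and orthogonality, at least
\[
\frac{\nu}{3N_j}-(2g+1)\sqrt\nu-3
\]
points $P\in C_j(\FF_\nu)$ satisfy $x_j(P)\in\gamma\,\FF_\nu^{*N_j}$ and $\lambda(\varphi^*\Tr[P])=1$. We discard the at most $4\sqrt\nu$ points for which $x_j(P)$ does not generate $\FF_\nu$ over $k$, and the at most $2g+2$ fixed points of $\sigma$. At least $Q^6/3-20Q^{9/2}\ge Q^5$ points remain.

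For each of them, $X^{N_j}-x_j(P)$ is irreducible over $\FF_\nu$ by Kummer theory. So the minimal polynomial $h$ of $x_j(P)$ gives a place $\pp\in A_j$, and $\lambda(v_\pp)\ne0$. Each place arises from at most $14m$ points, and $Q^5/(14m)\ge4g$.
\end{proof}

The second step provides one place whose translates under $\mu_N$ satisfy no unwanted relations. For $u\in W$ and a character $\psi:\mu_N\to\Fbar^*$, write $u_\psi$ for the component of $u$ in the $\psi$-eigenspace $W_\psi$ of $W\otimes\Fbar$. Choose a prime $d$ with $5m<d<10m$. It is prime to $6m$.

\begin{lemma}\label{lem:point}
One can compute in time $n^{O(1)}$ a point $P\in C(\FF_{q^d})$ with $\sigma P\ne P$ and $x(P)^N\notin k\cup\{\infty\}$, such that the class $u=\Tr[P]\in V$ has $u_\psi\ne0$ for every $\psi$ that is non-trivial on $\mu_{N_2}$.
\end{lemma}

\begin{proof}
Let $\psi$ be such a character. By Proposition~\ref{prop:curves}(2), the eigenspaces $F^iW_\psi$ for $0\le i<m$ belong to distinct characters. So for $w\in W_\psi$, the element $\sum_{i<m}F^iw$ of $V\otimes\Fbar$ has $\psi$-component $w$. Hence the image of $V$ in $W_\psi$ spans $W_\psi$, and the subspace $\{v\in V:v_\psi=0\}$ has codimension at least $\rho$.

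Put $\nu=q^d$, so that $Q^5<\nu<Q^{10}$. The trace $J(\FF_\nu)\to V$ is onto because $3\nmid d$. By \eqref{eq:weil}, at most $3^{-\rho}\#C(\FF_\nu)+2g\sqrt\nu$ points have $u_\psi=0$. Summing over $\psi$ and using $3^\rho\ge2N$, the number of points that violate one of our conditions is at most
\[
\tfrac12\#C(\FF_\nu)+2gN\sqrt\nu+(2g+2)+(2Nq+1).
\]
This is less than $\#C(\FF_\nu)$, because $g,N,q\le Q$ and $\sqrt\nu>Q^{5/2}$.

We find $P$ by trying all points of $C(\FF_\nu)$. To test one, compute the primitive idempotents of $\FF_3[\mu_N]$ by factoring $X^N-1$ over $\FF_3$. Since $u$ is defined over $\FF_3$, we have $u_\psi\ne0$ if and only if $eu\ne0$, where $e$ is the primitive idempotent with $\psi(e)=1$. Proposition~\ref{prop:curves}(3) decides this by arithmetic in $J(k_1)$.
\end{proof}

Let $\pP_1$ be the place of $K'$ defined by $P$. It has degree $d$, and it remains a single place over $k_1$. The $2N$ places $\zeta\pP_1$ and $\sigma\zeta\pP_1$ of $K'k_1$ are distinct. Indeed, suppose that $\zeta P=\sigma^i\zeta'P'$ for a conjugate $P'$ of $P$. Then $x(P)^N=x(P')^N$, and this element generates $\FF_{q^d}$, so $P'=P$. It follows that $\zeta=\zeta'$ and then that $i$ is even.

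Consequently, for each orbit $O$ of $\zeta\mapsto\zeta^q$ on $\mu_N$, the divisor $\pP_O=\sum_{\zeta\in O}\zeta\pP_1$ is a place of $K'$. It lies above a split place $\pp_O$ of $K$ of degree $d|O|$, and distinct orbits give distinct places $\pp_O$. As $d|O|<10m^2<7mN_j$, the sets $A_j$ contain none of the $\pp_O$. They are also pairwise disjoint, because the $N_j$ are distinct.

Call a function $f:\mu_N\to\FF_3$ \emph{invariant} if $f(\zeta^q)=f(\zeta)$ for all $\zeta$. Viewing such a function as an element of $\FF_3[\mu_N]$, we have
\begin{equation}\label{eq:fu}
\sum_Of(O)\,[\pP_O]=fu .
\end{equation}
We write elements of $\mu_N=\mu_{N_0}\times\mu_{N_1}\times\mu_{N_2}$ as $(\zeta_0,\zeta_1,\zeta_2)$. Call $f$ \emph{decomposable} if $f=f_0+f_1+f_2$, where each $f_j$ is invariant and does not depend on $\zeta_j$.

\begin{lemma}\label{lem:grid}
An invariant function $f$ satisfies $fu\in V_0+V_1+V_2$ if and only if it is decomposable.
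\end{lemma}

\begin{proof}
If $f$ is decomposable, then $f_ju\in V_j$ for each $j$. Conversely, let $fu\in V_0+V_1+V_2$. If $\psi$ is non-trivial on all three factors of $\mu_N$, then $\psi(f)u_\psi=(fu)_\psi=0$, so $\psi(f)=0$ by Lemma~\ref{lem:point}. With $e_j=N_j^{-1}\sum_{\zeta\in\mu_{N_j}}\zeta$, this says that $(1-e_0)(1-e_1)(1-e_2)f=0$. Hence
\[
f=e_0f+e_1(1-e_0)f+e_2(1-e_0)(1-e_1)f,
\]
which is a decomposition.
\end{proof}

The third step encodes the graph $G$. Since $N_j\ge nm$, the map $\zeta\mapsto\zeta^q$ has at least $n$ orbits on $\mu_{N_j}$. For $j=1,2$ choose a surjection $\kappa_j$ from $\mu_{N_j}$ to the vertices of $G$ that is constant on orbits, in such a way that $\kappa_1(1)\ne\kappa_2(1)$. Define $\Omega\subseteq\mu_N$ by prescribing its fibre above each pair $(\zeta_1,\zeta_2)$:
\[
\{\zeta_0:(\zeta_0,\zeta_1,\zeta_2)\in\Omega\}=
\begin{cases}
\emptyset&\text{if }\kappa_1(\zeta_1)=\kappa_2(\zeta_2),\\
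\{1\}&\text{if $\kappa_1(\zeta_1)$ and $\kappa_2(\zeta_2)$ are adjacent},\\
\mu_{N_0}&\text{otherwise}.
\end{cases}
\]
The set $\Omega$ is a union of orbits, and it contains $1$.

\begin{lemma}\label{lem:graph}
The graph $G$ is $3$-colourable if and only if some decomposable function has support exactly $\Omega$.
\end{lemma}

\begin{proof}
Let $f$ be such a function, and fix $\xi\ne1$ in $\mu_{N_0}$. The term $f_0$ cancels in the difference
\[
\Delta(\zeta_1,\zeta_2)=f(1,\zeta_1,\zeta_2)-f(\xi,\zeta_1,\zeta_2).
\]
So $\Delta=c_1(\zeta_1)-c_2(\zeta_2)$ for some functions $c_1,c_2$. On the empty fibres $\Delta$ vanishes. Since $\kappa_1$ and $\kappa_2$ are onto, it follows that $c_1=c\circ\kappa_1$ and $c_2=c\circ\kappa_2$ for a single function $c$ from the vertices to $\FF_3$. On the fibres $\{1\}$ we have $\Delta\neq0$, so $c$ is a proper colouring.

Conversely, let $c$ be a proper colouring with values in $\FF_3$. Put $\Delta=c(\kappa_1(\zeta_1))-c(\kappa_2(\zeta_2))$, and let $\iota$ be the indicator function of $\zeta_0=1$. Define $f_0(\zeta_1,\zeta_2)$ to be zero on the fibres of the first two kinds. On the full fibres let $f_0=\Delta$ if $\Delta\ne0$, and $f_0=1$ if $\Delta=0$. Then $f=f_0+\iota\Delta$ is decomposable. Its support is correct on the fibres of the first two kinds because $c$ is proper. On a full fibre it takes either the values $\Delta,2\Delta\ne0$ or the constant value $1$.
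\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Given $G$, compute $K'$ and the split set
\begin{equation}\label{eq:T}
T=\{\pp_O:O\subseteq\Omega\}\cup A_0\cup A_1\cup A_2.
\end{equation}
This takes time $n^{O(1)}$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:absorb}, the set $T$ is realizable if and only if there are signs $\epsilon_O$ with $\sum_{O\subseteq\Omega}\epsilon_O[\pP_O]\in V_0+V_1+V_2$. A choice of signs is the same as an invariant function with support $\Omega$. By \eqref{eq:fu} and Lemmas~\ref{lem:grid} and~\ref{lem:graph}, such signs exist if and only if $G$ is $3$-colourable. This proves hardness.

To show membership in NP, consider any instance with $T$ realizable, and let $g'$ be the genus of $K'$. By Theorem~\ref{thm:main} there is $\beta$ with $\dv(\beta)=D_\epsilon+3E$, where $\deg E=0$. Let $\eta$ be the divisor of poles of $x$ on $K'$. By Riemann--Roch we can multiply $\beta$ by a cube so that $E=E_1-g'\eta$, with $E_1$ effective of degree at most $2g'$. Then $s=\sigma\beta/\beta$ has divisor $-2D_\epsilon+3(\sigma E_1-E_1)$, and so has degree at most $2\deg T+6g'$. Its coordinates over $K$, on the basis given by the instance, therefore have polynomial size.

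We use $s$ as a certificate. The verifier checks that $s\,\sigma(s)=1$, and that $T$ is the set of poles of $s+\sigma(s)\in K$ of order prime to $3$. If $s$ has norm one, then its zeros and poles lie above split places, and their orders are the orders of the poles of $s+\sigma(s)$. So by Lemma~\ref{lem:kummer} these checks prove that $T$ is realizable.
\end{proof}

In characteristic at least $5$ we need not prescribe $K'$. All ramification is then tame, so a cubic extension that is partially ramified exactly at $S$ and fully ramified exactly at $T$ has discriminant divisor $\sum_{\pp\in S}\pp+2\sum_{\pp\in T}\pp$.

\begin{corollary}\label{cor:disc}
Fix $q$ prime to $6$. Given disjoint non-empty finite sets $S$ and $T$ of places of $\FF_q(x)$, it is NP-complete to decide whether some cubic extension is partially ramified exactly at $S$ and fully ramified exactly at $T$. In particular, it is NP-hard to decide whether a given divisor is the discriminant of a cubic extension of $\FF_q(x)$.
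\end{corollary}

\begin{proof}
If $\delta$ is the discriminant of a defining polynomial, then the purely cubic closure is $K(\sqrt{-3\delta})$ by \cite[Lemma 1.9]{KMS}. It ramifies exactly at the partially ramified places. There are at most two quadratic extensions of $K$ with branch locus $S$, and they are constant twists of each other. So the problem lies in NP.

For hardness, let $S$ be the branch locus of the curve $C$ above, and let $T$ be as in \eqref{eq:T}. Since $1\in\Omega$, the set $T$ contains a place of odd degree $d$. This place splits in $K'$, so it is inert in the twist of $K'$. By Theorem~\ref{thm:main}, any cubic extension with ramification $(S,T)$ must therefore have purely cubic closure $K'$. Hence such an extension exists if and only if $G$ is $3$-colourable.
\end{proof}

\end{document}
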